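\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\kk{\mathbb K}
\def\pp{\mathbb P}
\def\hh{\mathcal H}
\def\dd{\mathcal D}
\def\la{\lambda}
\def\om{\omega}
\def\ep{\varepsilon}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}

\title{Stably free semigroups of M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that finitely many M\"obius transformations generate a free semigroup,
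and that this remains true after every small perturbation. Must the reason be a
ping-pong configuration? For $PSL_2(\rr)$ and any number of generators we show
that it must, up to a nowhere dense set: every tuple is a limit either of tuples
with a relation between two positive words, or of tuples that play ping-pong,
possibly after inversion. The same dichotomy holds in $PSL_2(\cc)$ for tuples
contracting a disk, and for such pairs stable freeness is equivalent to
ping-pong. As an application, we determine up to a meagre set which tuples in
$SL_2(\rr)$ are Diophantine in the sense of Solomyak and Takahashi.
\end{abstract}

\tableofcontents

\section{Introduction and outline of the paper}

\subsection{Main result: relations or ping-pong. Outline}

Let $\kk=\rr$ or $\cc$, $G=PSL_2(\kk)$ and $k\geq2$. A {\it word} is a nonempty
finite sequence $w=w_1\dots w_n$ of letters $1,\dots,k$; inverse letters are not
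allowed. For $A=(A_1,\dots,A_k)\in G^k$ put $A_w=A_{w_1}\cdots A_{w_n}$.

\begin{definition}
A tuple $A$ is {\it free}, if $A_w\neq A_{w'}$ for all words $w\neq w'$. It is
{\it stably free}, if all the tuples in some neighborhood of $A$ in $G^k$ are
free.
\end{definition}

\begin{definition}
A tuple $A$ is {\it forward Schottky}, if there is a nonempty open set
$M\subset\pp^1(\kk)$ such that $A_1(\overline M),\dots,A_k(\overline M)$ are
pairwise disjoint subsets of $M$. It is {\it backward Schottky}, if
$(A_1^{-1},\dots,A_k^{-1})$ is forward Schottky. In either case we call it
{\it Schottky}.
\end{definition}

The Schottky tuples form an open set, and they are free by the ping-pong
argument. So they are stably free. The problem is to decide whether freeness can
persist for any other reason. For subgroups of $PSL_2(\cc)$ the corresponding
problem was solved by D.~Sullivan \cite{sul}. Our main result concerns
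semigroups.

\begin{theorem}\label{main}
For every $k\geq2$, each nonempty open subset of $PSL_2(\rr)^k$ contains a
Schottky tuple or a non-free tuple. Equivalently, the Schottky tuples form an
open dense subset of the set of stably free tuples.
\end{theorem}

To state the complex version, call $A\in PSL_2(\cc)^k$ {\it hyperbolic}, if there
is a nonempty open set $M$ with $\overline M\neq\pp^1(\cc)$ and
$A_i(\overline M)\subset M$ for all $i$. Such tuples form an open set $\hh$. Let
$\dd\subset\hh$ consist of the tuples for which $M$ can be taken to be the upper
half-plane. The set $\dd$ is connected: each entry is specified by a round disk
compactly contained in the half-plane, together with an element of $PSL_2(\rr)$.
Let $\hh_{\cc}$ be the connected component of $\hh$ containing $\dd$. It contains
every tuple that maps some closed round disk into its interior.

\begin{theorem}\label{mainc}
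For every $k\geq2$, each nonempty open subset of $\hh_{\cc}$ contains a Schottky
tuple or a non-free tuple.
\end{theorem}

\noindent{\bf Addendum to Theorem \ref{mainc}.} {\it If $k=2$, then a pair in
$\hh_{\cc}$ is stably free if and only if it is Schottky.}

\begin{remark}
The usual source of relations in $PSL_2(\rr)$ is an elliptic product, which can
be perturbed to have finite order. A hyperbolic tuple has no elliptic products,
and it generates a discrete semigroup. Nevertheless there are open sets of
hyperbolic tuples where relations are dense, see Example \ref{example}. All the
difficulty of Theorem \ref{main} lies in the hyperbolic locus.
\end{remark}

Following \cite{st}, call $A\in SL_2(\rr)^k$ {\it Diophantine}, if there is a
$c>0$ such that $\|A_w-A_{w'}\|\geq c^n$ whenever $w,w'$ are words of the same
length $n$ and $A_w\neq A_{w'}$. We call it Schottky, if its image in
$PSL_2(\rr)^k$ is.

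\begin{corollary}\label{dioph}
Every Schottky tuple in $SL_2(\rr)^k$ is Diophantine. The remaining Diophantine
tuples form a meagre set.
\end{corollary}

Section 2 introduces the overlap functions, whose zeros record the failure of
ping-pong, and collects the facts about multipliers that we need. Section 3
treats two special cases: real tuples that are not hyperbolic, and complex pairs.
Both theorems are proved in Section 4. The central step is the Main Technical
Lemma \ref{mtl}, which makes a forward overlap and a backward overlap occur
simultaneously and transversally. Corollary \ref{dioph} is proved in Section 5.

\subsection{Earlier work and some open questions}

Sullivan \cite{sul} showed that a non-rigid, finitely generated, torsion-free
subgroup of $PSL_2(\cc)$ that acquires no relations under small deformations is
convex cocompact. A.~Glutsyuk \cite{gl}, answering a question of \'E.~Ghys,
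showed that in any Lie group a nondiscrete free subgroup can be perturbed to
acquire a relation. The relations in these theorems may involve inverses, and so
they need not affect the freeness of the semigroup.

For semigroups, density of relations was known in particular families.
J.~L.~Brenner and A.~Charnow \cite{bc} proved it on a segment of pairs of
parabolic matrices. For the affine pairs $z\mapsto\la z\pm1$ of M.~Barnsley and
A.~Harrington \cite{bh}, ping-pong fails exactly at the zeros of power series
with coefficients $0,\pm1$, and relations occur at the zeros of their partial
sums. The Addendum extends this classical fact to M\"obius pairs. In the theory
of iterated function systems relations are called exact overlaps; see
I.~Morris \cite{mo} for affine families where they are dense.

The hyperbolic locus in $SL_2(\rr)^k$ was studied by J.-C.~Yoccoz \cite{yo} and
by A.~Avila, J.~Bochi and Yoccoz \cite{aby}. B.~Solomyak and Y.~Takahashi
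\cite{st} proved that almost every tuple of positive matrices is Diophantine.
Concerning Baire category, they observed that ping-pong gives open sets of
Diophantine tuples, while a generic tuple containing an elliptic matrix is not
Diophantine. Corollary \ref{dioph} decides all the cases in between. Their remark
is the closest statement of our problem that we know in the literature.

B.~B\'ar\'any, I.~Kolossv\'ary and S.~Troscheit \cite{bkt} obtained exponential
separation from the separation of a dual system. For M\"obius maps the dual
system describes the motion of the poles, so their condition corresponds to
backward ping-pong. They proved that exponential separation holds on a
$C^2$-open dense set of analytic systems on an interval. By Example
\ref{example}, this is no longer so inside the M\"obius family.

\medskip
\noindent{\bf Question 1.} {\it Is every stably free tuple in $PSL_2(\rr)^k$
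Schottky?} Theorem \ref{main} leaves a nowhere dense set undecided.

\medskip
\noindent{\bf Question 2.} {\it Does Theorem \ref{mainc} hold on all of
$PSL_2(\cc)^k$?} Our proof covers neither the complement of $\hh$ nor any other
components that $\hh$ may have.

\section{Preliminaries}

\subsection{Hyperbolic tuples and their coding maps}

Let $\hh_{\rr}$ be the set of $A\in PSL_2(\rr)^k$ having a {\it multicone}. This
is a nonempty finite union $M$ of open intervals with disjoint closures such that
$\overline M\neq\pp^1(\rr)$ and $A_i(\overline M)\subset M$ for all $i$. The next
statement combines the multicone criterion of \cite{aby} with a result of Avila
(\cite{yo}, Proposition 6).

\begin{theorem}\label{avila}
Every tuple in $PSL_2(\rr)^k\setminus\hh_{\rr}$ is a limit of tuples $A$ for
which some product $A_w$ is elliptic.
\end{theorem}

\begin{proposition}\label{realin}
One has $\hh_{\rr}\subset\hh_{\cc}$. The set $\hh_{\cc}$ is invariant under
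conjugation and under the inversion $(A_i)\mapsto(A_i^{-1})$. It contains both
forward and backward Schottky tuples.
\end{proposition}

\begin{proof}
Let $A\in\hh_{\rr}$. Replace each interval of its multicone by the disk that is
symmetric about the real line and meets it in that interval. This shows that
$A\in\hh$. Take $P_j\to1$ mapping the closed upper half-plane into its interior.
The tuples $(P_jA_1,\dots,P_jA_k)$ lie in $\dd$ and tend to $A$. Hence
$A\in\hh_{\cc}$.

Conjugation preserves $\hh_{\cc}$, since $PSL_2(\cc)$ is connected. The inversion
preserves $\hh$ (pass to the complement of $\overline M$) and takes $\dd$ to a
conjugate of $\dd$. Finally, $\dd$ contains tuples that map the half-plane onto
disks with disjoint closures.
\end{proof}

For a sign $\ep=\pm$ put $A^{\ep}_w=A_{w_1}^{\ep1}\cdots A_{w_n}^{\ep1}$. We
write $|w|$ for the length of $w$ and $\bar w$ for $w$ read backwards. Thus
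$A_w^+=A_w$ and $A^-_{\bar w}=A_w^{-1}$.

\begin{proposition}\label{local}
Each tuple in $\hh_{\kk}$, after conjugation by an element of $G$, has a ball
neighborhood $V\subset\hh_{\cc}$ with the following properties. There are bounded
open sets $M^{\pm}\subset\cc$ with disjoint closures and constants
$C>1>\theta>0$ such that for all $A\in V$, all words $w$ and both signs one has
$A^{\ep}_w(\overline{M^{\ep}})\subset M^{\ep}$ and
\begin{equation}\label{form}
A_w^{\ep}(z)=p-\frac{\rho}{z-q},\qquad p\in M^{\ep},\quad q\in M^{-\ep},\quad
C^{-|w|}\leq|\rho|\leq C\theta^{|w|}.
\end{equation}
Here $p,q,\rho$ are holomorphic in $A$, and $\rho>0$ if $A$ is real.
\end{proposition}

\begin{proof}
Let $M\subset\pp^1(\cc)$ be as in the definition of hyperbolicity. In the real
case take the union of disks constructed above. Move a point of $\partial M$, a
real one if $\kk=\rr$, to $\infty$. The compact sets $\bigcup_iA_i(\overline M)$
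and $\bigcup_iA_i^{-1}(\pp^1\setminus M)$ lie in $M$ and in
$\pp^1\setminus\overline M$ respectively. Let $M^+$ and $M^-$ be their
neighborhoods, compactly contained in these two open sets. For $A$ in a small
ball $V$, the maps $A_i^{\ep1}$ send $\overline{M^{\ep}}\cup\{\infty\}$ into a
fixed compact set $K^{\ep}\subset M^{\ep}$. This gives (\ref{form}), apart from
the bounds on $\rho$, because $p$ and $q$ are the image and the preimage of
$\infty$.

Let $g=A_i^{\ep1}$ and $z_0\in M^{\ep}$. For a fixed small $\delta>0$ the map
$g+\delta(g-g(z_0))$ still sends $M^{\ep}$ into itself. By the Schwarz--Pick
lemma, $g$ contracts the Poincar\'e metric of the components of $M^{\ep}$ at
least by the factor $\theta=(1+\delta)^{-1}$. So
$|(A_w^{\ep})'|=O(\theta^{|w|})$ on $K^{\ep}$. The chain rule gives an
exponential lower bound. It remains to note that
$(A_w^{\ep})'(z)=\rho/(z-q)^2$.
\end{proof}

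From now on we work in such a ball $V$, which we shrink when necessary. Let
$\Sigma=\{1,\dots,k\}^{\mathbb N}$. By (\ref{form}),
\begin{equation}\label{diff}
A_w^{\ep}(z)-A_w^{\ep}(z')=\frac{\rho\,(z-z')}{(z-q)(z'-q)}.
\end{equation}
Hence for $\om\in\Sigma$ the {\it coding map}
$$\pi^{\ep}(\om)=\pi^{\ep}(\om,A)=\lim_{n\to\infty}A^{\ep}_{\om_1\dots\om_n}(z),
\qquad z\in M^{\ep},$$
is independent of $z$. The functions $\pi^{\ep}(\om,\cdot)$ are holomorphic and
uniformly bounded on $V$. They depend continuously on $\om$ in the uniform norm
and therefore, on a smaller ball, in the $C^1$-norm. The same limit is obtained
if $z$ is a point of hyperbolic 3-space. So $\pi^{\ep}(\om,\cdot)$ does not
depend on our choices, commutes with conjugation, and is a holomorphic map
$\hh_{\cc}\to\pp^1(\cc)$.

For a word $x$ and $\tau,\tau'\in\Sigma$, formula (\ref{diff}) gives
\begin{equation}\label{tail}
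\begin{gathered}
\pi^{\ep}(x\tau)-\pi^{\ep}(x\tau')=Q\cdot\bigl(\pi^{\ep}(\tau)-\pi^{\ep}(\tau')\bigr),\\
Q\neq0,\qquad |Q|=O(\theta^{|x|}),\qquad |dQ/Q|=O(|x|).
\end{gathered}
\end{equation}
The last estimate holds on a smaller ball, since $\ln|Q|$ is a pluriharmonic
function of size $O(|x|)$.

The attracting and repelling fixed points of $A_w$ are $\pi^+(w^{\infty})$ and
$\pi^-(\bar w^{\infty})$. We denote by $\la_w=\la_w(A)$ the multiplier at the
attracting point and put $\ell_w=-\ln|\la_w|>0$. The function $\la_w$ is
holomorphic, and it is positive at real tuples.

\subsection{Overlap functions}

\begin{definition}
An {\it overlap function} is a function on $V$ of the form
$$F^{\ep}_{\om,\eta}=\pi^{\ep}(\om)-\pi^{\ep}(\eta),\qquad
\om,\eta\in\Sigma,\quad\om_1\neq\eta_1.$$
It is {\it forward} if $\ep=+$ and {\it backward} if $\ep=-$. It is
{\it preperiodic}, if both $\om$ and $\eta$ are eventually periodic.
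\end{definition}

\begin{proposition}\label{criterion}
If $A\in V\cap G^k$ is not forward (backward) Schottky, then some forward
(backward) overlap function vanishes at $A$.
\end{proposition}

\begin{proof}
If no overlap function of sign $\ep$ vanishes at $A$, then the compact sets
$\pi^{\ep}(i\Sigma)$, $i=1,\dots,k$, are disjoint. Put
$M_n=\bigcup_{|w|=n}A^{\ep}_w(M^{\ep})$. The set $A_i^{\ep1}(\overline{M_n})$
lies in $M_n$ and in the $O(\theta^n)$-neighborhood of $\pi^{\ep}(i\Sigma)$. So
for large $n$ the set $M_n\cap\pp^1(\kk)$ has the property required in the
definition of a Schottky tuple.
\end{proof}

\begin{proposition}\label{nondeg}
No overlap function vanishes identically on a nonempty open subset of
$V\cap G^k$.
\end{proposition}

\begin{proof}
In both the real and the complex case, the identity theorem would give
$\pi^{\ep}(\om,\cdot)=\pi^{\ep}(\eta,\cdot)$ on the connected manifold
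$\hh_{\cc}$. This fails at the Schottky tuples from Proposition \ref{realin}.
\end{proof}

Note that for $\kk=\rr$ this argument leaves the real domain. In this way it
handles all the components of $\hh_{\rr}$ at once. In particular,
\begin{equation}\label{distinct}
\pi^+(1^{\infty})\neq\pi^+(2^{\infty}),\qquad
\pi^-(1^{\infty})\neq\pi^-(2^{\infty})
\end{equation}
on an open dense subset of $V\cap G^k$.

Below, submanifolds, curves and dimensions are understood over $\kk$, and
submanifolds and curves are analytic. Real analytic maps are extended
holomorphically without change of notation.

\subsection{Ratios of lengths}

The next proposition is a form of marked length rigidity, cf.~\cite{dk}. We
include a direct proof, since only positive words are available to us.

\begin{proposition}\label{ratio}
Let $N\subset V\cap G^k$ be a connected submanifold of dimension at least $4$ on
which (\ref{distinct}) holds, and let $s$ be a word. Then there are words $u,v$
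beginning with $s$ such that $\ell_u/\ell_v$ is not constant on $N$.
\end{proposition}

\begin{proof}
Suppose that all these ratios are constant. Replace $N$ by a small ball in it.
Put $u=s1^r$ and $v=s2^r$. By (\ref{distinct}) and the continuity of the coding
maps, for large $r$ the transformations $A_u$ and $A_v$ have four distinct fixed
points for all $A\in N$. Lift the tuples continuously to $SL_2$. In an eigenbasis
of $A_u$, with the expanding vector first, write
$$A_u=\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix},\qquad
A_v=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix},\qquad
\la=\la_u=\mu^{-2}.$$
Then $\beta\gamma\neq0$. Also $\alpha\neq0$, since $A_v$ cannot send a point of
$M^+$ to $M^-$. The trace of $A_u^nA_v$ is $t=\alpha\mu^n+\delta\mu^{-n}$, and
its large eigenvalue is
$$t-t^{-1}+O(t^{-3})=\alpha\mu^n\bigl(1+\beta\gamma\alpha^{-2}\la^n+O(\la^{2n})\bigr).$$
So for large $n$ we have an analytic function on $N$
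$$D_n=\ln\frac{\la_{u^{n+1}v}}{\la_u\la_{u^nv}}
=2\beta\gamma\alpha^{-2}(1-\la)\la^n+O(\la^{2n}).$$
In particular, $|D_n(A)|^{1/n}\to|\la_u(A)|$ for each $A\in N$.

By our assumption, $\re D_n=c_n\ell_u$ with real constants $c_n$. Hence
$D_n=-c_n\ln\la_u+ic_n'$ with real constants $c_n'$, for a fixed branch of the
logarithm. (If $\kk=\rr$, we take the real branch and $c_n'=0$.) Since
$\re\ln\la_u\neq0$, for each fixed $A$ the number $|D_n(A)|$ is comparable to
$|c_n|+|c_n'|$, uniformly in $n$. Therefore $|\la_u|$ is constant on $N$.

It follows that $\ell_w$ is constant on $N$ for every $w$ beginning with $s$.
Then so is $\la_w$, being positive or holomorphic, and so is $\tr A_w$. Take
$A,A'\in N$. The pairs $(A_u,A_v)$ and $(A'_u,A'_v)$ are irreducible, and the
traces of the words $u$, $v$, $uv$ agree. After conjugating $A'$ in $SL_2(\cc)$
we may assume that the two pairs coincide. By Burnside's theorem the matrices
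$A_w$, where $w$ is a product of copies of $u$ and $v$, span all $2\times2$
matrices. For these $w$ we have $\tr A_wA_i=\tr A_wA_i'$, whence $A_i=A_i'$.

Thus $N$ lies in a single complex conjugacy class, which is an algebraic variety
of complex dimension at most $3$. Its real points form a set of real dimension at
most $3$. For either field this contradicts $\dim N\geq4$.
\end{proof}

\subsection{Powers of multipliers}

The following rescaling of the parameter is the one used by Glutsyuk
(\cite{gl}, Subsection 2.9), applied here to a quotient of two powers.

\begin{proposition}\label{rescale}
Let $N\subset V\cap G^k$ be a submanifold, and let the differential of
$(\ell_u/\ell_v)|_N$ be nonzero at $A^0\in N$. Put $r=(\ell_u/\ell_v)(A^0)$ and
$m=m(n)=\lfloor rn\rfloor$. Then there are a curve $\gamma$ in $N$ with
$\gamma(0)=A^0$ and nonzero constants $a,c\in\kk$, with $a>0$ if $\kk=\rr$, such
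that along a subsequence $n\to\infty$
$$(\la_u^n\la_v^{-m})(\gamma(t/n))\to ae^{ct}
\quad\text{locally uniformly in }t\in\cc.$$
\end{proposition}

\begin{proof}
At $A^0$ the real part of the form $d\la_u/\la_u-r\,d\la_v/\la_v$ equals
$-\ell_v\,d(\ell_u/\ell_v)$. So we can choose $\gamma$ for which the value $c$ of
this form on $\gamma'(0)$ is nonzero. By Taylor's formula for the logarithms, our
function divided by its value at $t=0$ tends to $e^{ct}$. The modulus of that
value lies in $[e^{-\ell_v(A^0)},1]$, and the value is positive in the real case.
Pass to a subsequence along which it converges.
\end{proof}

\subsection{Families of analytic graphs}

By a {\it box} we mean a product of closed intervals if $\kk=\rr$, and of closed
disks if $\kk=\cc$.

\begin{proposition}\label{graphs}
Let $\Phi\not\equiv0$ be analytic on a connected neighborhood of a box
$I\times X$, where $\dim I=1$. Then $\Phi$ vanishes identically on the graphs of
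only finitely many analytic functions $X\to I$.
\end{proposition}

\begin{proof}
Given an infinite sequence of distinct such functions, Baire's theorem provides
an $x\in X$ where their values are pairwise distinct and
$\Phi(\cdot,x)\not\equiv0$. Then $\Phi(\cdot,x)$ has infinitely many zeros in the
compact set $I$, which is impossible.
\end{proof}

\section{Special cases of Theorems \ref{main} and \ref{mainc}}

\subsection{Real tuples that are not hyperbolic}\label{elliptic}

Let $U\subset PSL_2(\rr)^k$ be open and not contained in $\hh_{\rr}$. By Theorem
\ref{avila}, it contains a ball on which some product $A_w$ is elliptic. The
function $\tr^2A_w$ is analytic and nonconstant on the connected manifold
$PSL_2(\rr)^k$, so it takes a whole interval of values on this ball. Hence at some
point of the ball $A_w$ has a finite order $j$, and $A_{w^{j+1}}=A_w$. It
therefore suffices to prove Theorem \ref{main} for open subsets of $\hh_{\rr}$.

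\subsection{Pairs: proof of the Addendum}\label{pairs}

Let $k=2$, and let $A^0\in\hh_{\cc}$ not be Schottky. We must approximate it by
non-free pairs. By Proposition \ref{criterion}, overlap functions of both signs
vanish at $A^0$.

\medskip
{\bf Case 1: $A^0_1$ and $A^0_2$ have no common fixed point.} We use only that
some forward function $F=F^+_{\om,\eta}$ vanishes at $A^0$. Lift the pairs near
$A^0$ to $SL_2(\cc)$ and consider J\o rgensen's Lie product $J=A_1A_2-A_2A_1$. It
is invertible, since $\det J=2-\tr(A_1A_2A_1^{-1}A_2^{-1})$. It has zero trace, so
it acts on $\pp^1$ as an involution. The adjugate of a traceless matrix is its
negative. Therefore
\begin{equation}\label{lie}
g\in SL_2(\cc),\quad\tr Jg=0\quad\Longrightarrow\quad JgJ^{-1}=g^{-1}.
\end{equation}
This applies to $g=A_1$ and $g=A_2$. Hence $\pi^-=J\circ\pi^+$ and
$JA_wJ^{-1}=A_{\bar w}^{-1}$. Applying (\ref{lie}) once more, we see that the
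single equation $\tr JA_w=0$ implies $A_w=A_{\bar w}$.

Take $w=\om_1\dots\om_n\eta_n\dots\eta_1$. Then $w\neq\bar w$. In the notation of
(\ref{form}), the matrix $A_w$ is proportional to
$$P_n=\begin{pmatrix}p&-pq-\rho\\1&-q\end{pmatrix},$$
where $p\to\pi^+(\om)$, $q\to\pi^-(\eta)$ and $\rho\to0$ uniformly near $A^0$. The
limit $P$ of $P_n$ has rank one, with image $\pi^+(\om)$ and kernel
$\pi^-(\eta)=J(\pi^+(\eta))$. One has $\tr JP=0$ exactly when $J$ takes the image
of $P$ to its kernel, that is, when $F=0$. By Proposition \ref{nondeg} and
Hurwitz's theorem, the functions $\tr JP_n$ have zeros tending to $A^0$. These
zeros are non-free pairs.

\medskip
{\bf Case 2: there is a common fixed point.} If both fixed points are common, the
transformations commute and $A^0$ is not free. Let exactly one be common. Since
$M^+\cap M^-=\emptyset$, it is attracting for both maps or repelling for both.
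Inverting $A^0$ if necessary, we assume that it is repelling. Let $F$ be a
forward overlap function vanishing at $A^0$.

The loxodromic pairs with a common repelling point are the conjugates of pairs of
affine contractions. They form a connected smooth hypersurface
$R\subset\hh_{\cc}$. It contains the forward Schottky pair $(z/3,(z+2)/3)$, so
$F$ does not vanish identically on $R$ near $A^0$. Hence the hypersurface
$\{F=0\}$ has points outside $R$ arbitrarily close to $A^0$. Case 1 applies to
them. The Addendum is proved.

\begin{example}\label{example}
Let $A\in PSL_2(\rr)^2$ be close to the pair $(0.6z,\ 0.6z+0.4)$, and let
$I=[0.1,0.9]$. The intervals $A_1(I)$ and $A_2(I)$ intersect and cover $I$. So
$I\subset\pi^+(\Sigma)$, the sets $\pi^+(1\Sigma)$ and $\pi^+(2\Sigma)$ intersect,
and $A$ is not forward Schottky. No such pair is backward Schottky either.
Otherwise, by openness, one without a common fixed point would be, and
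conjugation by $J$ would make it forward Schottky. By Theorem \ref{main},
non-free pairs are dense in this open subset of $\hh_{\rr}$.
\end{example}

\section{Proof of Theorems \ref{main} and \ref{mainc}: plan and Main Technical
Lemma}

\subsection{The plan of the proof and the construction of a relation}

By Subsection \ref{elliptic} and Propositions \ref{local} and \ref{nondeg}, it is
enough to find a non-free tuple in every set $U$ of the following kind.

\begin{assumption}\label{ass}
The set $U$ is a nonempty connected open subset of $V\cap G^k$, inequalities
(\ref{distinct}) hold on $U$, and $U$ contains no Schottky tuples.
\end{assumption}

For $k\geq3$ there is in general no involution like $J$, and a relation imposes
three conditions: the two words must have the same $p$, $q$ and $\rho$ in
(\ref{form}). For a long word, $p$ is almost determined by its beginning and $q$
by its end. So the first two conditions ask for a forward and a backward overlap.
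The third will be arranged by inserting large powers in the middle.

By Proposition \ref{criterion}, overlaps of both signs occur at every point of
$U$. But the corresponding zeros may be degenerate, and the two zero sets may
coincide. For $k=2$ the involution $J$ does force such coincidences. The next
lemma removes both obstacles.

\begin{lemma}[Main Technical Lemma]\label{mtl}
Under Assumption \ref{ass} there are a forward overlap function $F$, a backward
overlap function $B$ and a point of $U$ at which $F=B=0$ and $dF$, $dB$ are
linearly independent over $\kk$.
\end{lemma}

We prove the lemma in three steps. In Subsection \ref{sreg} we replace a zero of
an overlap function by a regular zero of another one. In Subsection \ref{scross}
we find two forward functions whose zero sets cross transversally. In Subsection
\ref{smtl} we move these zero sets in uncountable families and show that a
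backward function has a regular zero on one of them.

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainc} modulo Lemma \ref{mtl}]
Let $F=F^+_{\om,\eta}$ and $B=F^-_{\om',\eta'}$ be given by the lemma. Near their
common zero, $Z=\{F=B=0\}$ is a submanifold of dimension $3k-2\geq4$. By
Proposition \ref{ratio}, there are words $u,v$ such that $(\ell_u/\ell_v)|_Z$ has
nonzero differential at some point. Replace $\om,\eta,\om',\eta'$ by
$$xu^{\infty},\qquad yv^{\infty},\qquad x'\bar u^{\infty},\qquad
y'\bar v^{\infty},$$
where $x,y,x',y'$ are their sufficiently long initial segments. This changes $F$
and $B$ arbitrarily little in $C^1$. So the new set $Z$ contains a point
$A^0\in U$ where $dF$ and $dB$ are independent and $d(\ell_u/\ell_v)|_Z\neq0$.
Let $\gamma$, $m=m(n)$, $a$, $c$ be given by Proposition \ref{rescale} for $N=Z$.
Consider the words
$$w=xu^n\overline{x'},\qquad w'=yv^m\overline{y'}.$$
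They are distinct, since their first letters differ.

Let $p,q,\rho$ and $p',q',\rho'$ be the data (\ref{form}) of $A_w$ and $A_{w'}$.
We have $p=A_w(\infty)$ and $q=A^-_{\bar w}(\infty)$, and similarly for $w'$.
Hence, uniformly on $V$,
\begin{equation}\label{pq}
p-p'=F+O(\theta^n+\theta^m),\qquad q-q'=B+O(\theta^n+\theta^m).
\end{equation}
The number $\rho$ is the inverse square of the lower left entry of a lift of
$A_w$ to $SL_2$. That lift equals $\mu^n(P+O(\la_u^n))$, where $\mu^{-2}=\la_u$
and $P$ has rank one, image $\pi^+(xu^{\infty})$ and kernel
$\pi^-(x'\bar u^{\infty})$. Neither of these points is $\infty$, so the lower left
entry of $P$ is nonzero. Consequently, uniformly on a complex neighborhood of
$A^0$,
\begin{equation}\label{rho}
\rho/\rho'=\la_u^n\la_v^{-m}(\kappa+o(1)),
\end{equation}
where $\kappa$ is holomorphic, nowhere zero, and positive at real tuples.

Choose an analytic germ $\Gamma:(\kk^3,0)\to(U,A^0)$ with
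$$F(\Gamma(f,b,t))=f,\qquad B(\Gamma(f,b,t))=b,\qquad\Gamma(0,0,t)=\gamma(t).$$
Let $\Psi_n(f,b,t)$ be the value of
$$\bigl(n^2(p-p'),\ n^2(q-q'),\ \rho/\rho'-1\bigr)$$
at the tuple $\Gamma(f/n^2,b/n^2,t/n)$. This tuple is $O(n^{-2})$-close to
$\gamma(t/n)$. So the values of $\la_u^n\la_v^{-m}$ at the two tuples differ by a
factor $1+O(1/n)$. By (\ref{pq}), (\ref{rho}) and Proposition \ref{rescale}, along
a subsequence
$$\Psi_n(f,b,t)\to\bigl(f,\ b,\ a\kappa(A^0)e^{ct}-1\bigr)$$
locally uniformly on $\cc^3$, and hence with derivatives. The limit has a
nondegenerate zero in $\kk^3$; in the real case we use that $a\kappa(A^0)>0$.
Therefore for large $n$ in the subsequence $\Psi_n$ has a zero in a fixed bounded
subset of $\kk^3$. The corresponding tuple lies in $U$ and satisfies
$A_w=A_{w'}$.
\end{proof}

\subsection{Regular zeros}\label{sreg}

Assumption \ref{ass} is in force for the rest of the section. Let $E\subset U$ be
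the union of the zero sets of all the preperiodic overlap functions of both
signs. There are countably many such functions. A {\it regular zero} of $F$ on a
submanifold $N$ is a point of $N$ where $F=0$ and $d(F|_N)\neq0$.

\begin{proposition}\label{regular}
Let $N\subset U$ be a connected submanifold. Suppose that an overlap function of
sign $\ep$ vanishes at a point $A\in N\setminus E$, but not identically on $N$.
Then some overlap function of sign $\ep$ has a regular zero on $N$.
\end{proposition}

\begin{proof}
We omit the sign $\ep$ from the notation. Let $F=F_{\om,\eta}$ be the given
function.

\medskip
{\bf Claim.} {\it If $\kk=\rr$, then some overlap function of sign $\ep$ takes
both positive and negative values on $N$.}
\medskip

Exchanging $\om$ and $\eta$ if necessary, we may assume that $F(A')>0$ at some
$A'\in N$. Take initial segments $x,y$ of $\om,\eta$ so long that
$F_{x\tau,y\tau'}(A')>0$ for all $\tau,\tau'\in\Sigma$. It suffices to show that
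one of these functions is negative at $A$. Suppose that none is, and put
$\Lambda=\pi(\Sigma,A)$. Since $F(A)=0$, we get
\begin{equation}\label{touch}
\min A_x(\Lambda)=\max A_y(\Lambda).
\end{equation}
Only finitely many components $I$ of $M\cap\rr$ meet the compact set $\Lambda$.
Let $S$ be the finite set of the points $\min(\Lambda\cap I)$. By (\ref{form}),
each $A_w$ is increasing on each component and maps it into a component. So if a
point of $S$ is written as $A_i(z)$ with $z\in\Lambda$, then $z\in S$. Fix one
such representation for each point of $S$ and iterate. This shows that every
point of $S$ equals $\pi(\tau)$ for an eventually periodic $\tau$. By
monotonicity again, $\min A_x(\Lambda)\in A_x(S)$. The same reasoning applies to
maxima. Thus (\ref{touch}) says that a preperiodic overlap function vanishes at
$A$, contrary to $A\notin E$. The claim is proved.

\medskip
In the real case replace $F$ by the function from the claim. The closures of
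$\{F>0\}$ and $\{F<0\}$ cover the connected manifold $N$, so they meet. Hence $F$
changes sign along a segment in some chart. For either field we thus have a curve
$\gamma$ in $N$ with
$$F(\gamma(t))=at^j+O(t^{j+1}),\qquad a\neq0,\quad j\geq1,$$
where $j$ is odd if $\kk=\rr$.

Write $\om=x_n\om^{(n)}$ with $|x_n|=n$. By (\ref{distinct}), we can choose
$\tau_n\in\{1^{\infty},2^{\infty}\}$ so that $|\pi(\tau_n)-\pi(\om^{(n)})|$ is
bounded away from zero at $\gamma(0)$, uniformly in $n$. By equicontinuity, this
remains true at $\gamma(t)$ for $t$ in a fixed complex disk about $0$. Put
$F_n=F_{x_n\tau_n,\eta}$ and $e_n=(F_n-F)\circ\gamma$. By (\ref{tail}), on a
smaller disk
$$e_n\neq0,\qquad |e_n|=O(\theta^n),\qquad |e_n'/e_n|=O(n).$$
Choose $\delta_n\in\kk$ with $a\delta_n^j=-e_n(0)$. Then $n\delta_n\to0$, and
therefore
$$\frac{F_n(\gamma(\delta_ns))}{e_n(0)}\to1-s^j
\quad\text{locally uniformly in }s\in\cc.$$
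The limit has a simple zero at $s=1$. So for large $n$ the function
$F_n\circ\gamma$ has a simple zero in $\kk$.
\end{proof}

\subsection{Two transverse forward overlaps}\label{scross}

\begin{proposition}\label{cross}
There are two forward overlap functions with a common zero in $U$ at which their
differentials are independent.
\end{proposition}

\begin{proof}
Write $\pi=\pi^+$. By Proposition \ref{nondeg} and Baire's theorem,
$U\setminus E\neq\emptyset$. Propositions \ref{criterion}, \ref{nondeg} and
\ref{regular}, with $N=U$, give a forward function $F_{\om,\eta}$ with a regular
zero $A^1\in U$.

At the tuple $A^1$, take a disk $D\subset M^+$ centered at $\pi(1^{\infty})$.
Choose $\sigma=1^r2^{\infty}$ with $r$ so large that $\pi(\sigma)\in D$. This
point is not the center of $D$, by (\ref{distinct}). Take a smaller concentric
disk $D'$ with $\pi(\sigma)\notin\overline{D'}$, and a word $s=1\dots1$ so long
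that $\pi(s\Sigma)\subset D'$. These conditions persist in a neighborhood of
$A^1$, to which we now restrict ourselves.

Apply Proposition \ref{ratio} to the word $s$ and the hypersurface
$\{F_{\om,\eta}=0\}$ near $A^1$. We obtain words $u,v$ beginning with $s$. As
before, replace $\om,\eta$ by $xu^{\infty},yv^{\infty}$ with long initial segments
$x,y$. The function $F=F_{xu^{\infty},yv^{\infty}}$ has a regular zero $A^0$ at
which the differential of $\ell_u/\ell_v$ along $H=\{F=0\}$ is nonzero.

Let $u^+$ and $u^-$ be the attracting and repelling points of $A_u$. In the
coordinate $(z-u^+)/(z-u^-)$ this transformation is multiplication by $\la_u$.
Hence, uniformly on a complex neighborhood of $A^0$,
$$\pi(xu^n\sigma)-\pi(xu^{\infty})=\la_u^n(h+o(1)),\qquad
h=A_x'(u^+)\,(\pi(\sigma)-u^+)\,\frac{u^+-u^-}{\pi(\sigma)-u^-}\neq0.$$
The same holds for $y,v$ with a function $\tilde h\neq0$. In the real case $h$
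and $\tilde h$ have the same sign. Indeed, the derivative $A_x'(u^+)$ is positive.
The last fraction is positive, since $u^+,\pi(\sigma)\in D$ and $u^-\notin D$.
Finally, $u^+$ and $v^+$ both lie in $D'$, and so on the same side of
$\pi(\sigma)$.

On $H$ we have $\pi(xu^{\infty})=\pi(yv^{\infty})$. So on $H$ the overlap function
$F_n=F_{xu^n\sigma,\,yv^m\sigma}$ equals
$\la_u^n(h+o(1))-\la_v^m(\tilde h+o(1))$. With $\gamma$, $m$, $a$, $c$ given by
Proposition \ref{rescale} for $N=H$, along a subsequence
$$(\la_v^{-m}F_n)(\gamma(t/n))\to a\,h(A^0)e^{ct}-\tilde h(A^0)$$
locally uniformly in $t\in\cc$. The limit has a simple zero in $\kk$. Hence some
$F_n$ has a regular zero on $H$, and the functions $F$, $F_n$ are as required.
\end{proof}

\subsection{Proof of Main Technical Lemma \ref{mtl}}\label{smtl}

Let $F^+_{\om,\eta}$ and $F^+_{\om',\eta'}$ be given by Proposition \ref{cross}.
Use them as the first two coordinates of a chart $(s,t,z)$,
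$z\in\kk^{3k-2}$, centered at their common zero. We work in a small box about the
origin. Take long initial segments $x,x'$ of $\om,\om'$, and for $\tau\in\Sigma$
put
$$H_{\tau}=\{F^+_{x\tau,\eta}=0\},\qquad H'_{\tau}=\{F^+_{x'\tau,\eta'}=0\}.$$
The defining functions are $C^1$-close to $s$ and $t$ respectively. So, in a
neighborhood of the box, $H_{\tau}$ and $H'_{\tau'}$ are regular zero sets. They
are graphs over the $(t,z)$-space and the $(s,z)$-space. In the coordinates
$(t,z)$ on $H_{\tau}$, the intersection $H_{\tau}\cap H'_{\tau'}$ is a graph over
the $z$-space.

\medskip
{\bf Claim.} {\it There are uncountably many distinct sets $H_{\tau}$. For each
fixed $\tau$ there are uncountably many distinct sets $H_{\tau}\cap H'_{\tau'}$.}

\begin{proof}
The point of $H_{\tau}$ with $t=0$, $z=0$ depends continuously on $\tau$. It is
not constant on any cylinder $w\Sigma$. Indeed, a common point of
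$H_{w1^{\infty}}$ and $H_{w2^{\infty}}$ would satisfy
$\pi^+(1^{\infty})=\pi^+(2^{\infty})$, contrary to (\ref{distinct}). By Baire's
theorem for $\Sigma$, this point takes uncountably many values. The second
statement follows in the same way from the point of $H_{\tau}\cap H'_{\tau'}$ with
$z=0$, as a function of $\tau'$.
\end{proof}

By the claim and Propositions \ref{nondeg} and \ref{graphs}, we can choose
$H=H_{\tau}$ on which no preperiodic overlap function vanishes identically. By
Baire's theorem, the interior of the box contains a point $A\in H\setminus E$.
By Proposition \ref{criterion}, some backward overlap function $B$ vanishes at
$A$.

\medskip
{\bf Case 1: $B|_H\not\equiv0$.} By Proposition \ref{regular}, some backward
function has a regular zero on $H$. Since $H$ is the regular zero set of a forward
function, the lemma follows.

\medskip
{\bf Case 2: $B|_H\equiv0$.} Choose uncountably many $\tau'$ for which the sets
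$H\cap H'_{\tau'}$, and hence the sets $H'_{\tau'}$, are pairwise distinct. By
Propositions \ref{nondeg} and \ref{graphs}, $B$ vanishes identically on only
finitely many of these $H'_{\tau'}$. By Proposition \ref{graphs} applied inside
$H$, each preperiodic function vanishes identically on only finitely many of these
$H\cap H'_{\tau'}$. Fix a $\tau'$ outside these countably many exceptions. By
Baire's theorem, the interior of the box contains a point
$A'\in(H\cap H'_{\tau'})\setminus E$. We have $B(A')=0$, since $A'\in H$, while
$B\not\equiv0$ on $H'_{\tau'}$. Proposition \ref{regular} gives a backward
function with a regular zero on $H'_{\tau'}$, which is again the regular zero set
of a forward function.

\medskip
Lemma \ref{mtl} is proved, and with it Theorems \ref{main} and \ref{mainc}.

\section{Diophantine tuples. Proof of Corollary \ref{dioph}}

Let $A$ be forward Schottky with the set $M$, and fix $z\in M$. Let $w\neq w'$
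have length $n$. After their common initial segment is removed, the two words send
$z$ into two different sets $A_i(\overline M)$. Since the generators are
bi-Lipschitz on $\pp^1(\rr)$, the distance between $A_w(z)$ and $A_{w'}(z)$ is at
least $c_1^n$ for some $c_1>0$. On the other hand, this distance is
$O(\|A_w\|\,\|A_w-A_{w'}\|)$. So $A$ is Diophantine. The backward case follows,
since inversion in $SL_2$ only permutes the entries and changes their signs.

Next, every tuple that is non-free in $PSL_2(\rr)$ has a relation in $SL_2(\rr)$
between two distinct words of equal length. Indeed, let $A_w=\pm A_{w'}$ with
$w\neq w'$. If neither word is an initial segment of the other, use $ww'$ and
$w'w$. Otherwise $A_u=\pm1$ for some word $u$, and we use $uj$ and $ju$ for a
letter $j\neq u_1$.

Let $O$ be the complement of the closure of the set of Schottky tuples. For $c>0$
let $X_c$ be the closed set of tuples such that $\|A_w-A_{w'}\|\geq c^n$ for all
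$n$ and all distinct words $w,w'$ of length $n$. By Theorem \ref{main} and the
preceding paragraph, $X_c\cap O$ is nowhere dense. A Diophantine tuple that is not
Schottky lies in one of the sets $X_{1/j}\cap O$, $j\in\mathbb N$, or on the
boundary of the open set of Schottky tuples, or it satisfies a relation. That
boundary is nowhere dense. Each of the countably many relations defines a nowhere
dense analytic subset of the connected manifold $SL_2(\rr)^k$, because it fails at
Schottky tuples. Corollary \ref{dioph} is proved.

\end{document}
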